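\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\HH{\mathbb{H}}
\def\Qbar{\overline{\mathbb{Q}}}

\title[Diffeomorphic conjugate varieties]{Diffeomorphic Conjugate Varieties Need Not Be Symplectomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Galois conjugate projective varieties can be diffeomorphic, with matching almost complex structures and polarization classes, without being symplectic deformation equivalent.
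This happens for simply connected varieties of every dimension at least three and, if a fundamental group is allowed, for every element of $\Gal(\Qbar/\Q)$ other than the identity and complex conjugation.
\end{abstract}

\maketitle

\section*{Introduction}
A conjugate of a smooth projective variety $V$ defined over $\Qbar\subset\C$ is the variety $V^\sigma$ obtained by applying some $\sigma\in\Gal(\Qbar/\Q)$ to the coefficients of its equations.
The complex points of $V$ form a smooth manifold, and the K\"ahler forms give this manifold a deformation class of symplectic structures.
We study the following problem: if $V$ and $V^\sigma$ are diffeomorphic, must their symplectic deformation classes agree?

The topology of conjugate varieties was first studied in \cite{Serre}, where two conjugates with different fundamental groups were found.
Examples with finite fundamental group followed in \cite{Abelson}.
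Conjugates were distinguished by means of transcendental lattices in \cite{Shimada1}, and by their real cohomology algebras in \cite{Charles} and \cite{Schreieder}; the last paper contains simply connected projective examples.
By \cite{BCG} and \cite{GJ}, every $\sigma$ other than the identity and complex conjugation changes the fundamental group of some surface.
All these results separate the underlying topological spaces, so they say nothing about diffeomorphic conjugates.

Diffeomorphic projective threefolds with inequivalent symplectic forms were first constructed in \cite{Ruan}, see also \cite{RT}.
They are products of a surface with $\PP^1$, and they are told apart by counting curves.
Conjugate varieties, however, are isomorphic as abstract schemes, and their Gromov--Witten invariants correspond under the induced isomorphism of \'etale cohomology.
To our knowledge, no pair of diffeomorphic conjugates was known to have different symplectic deformation classes, up to the sign of the form.

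\medskip

In Section~\ref{sect:first} we give a negative answer to the problem, already for simply connected threefolds (Theorem~\ref{thm:first}).
All the conjugates of our variety are diffeomorphic, by maps that respect the homotopy class of the almost complex structure and the class of a polarization.
Nevertheless they fall into arbitrarily many symplectic deformation classes.
The curve counts are the same for all of them. What changes is the position, in the integral homology, of the classes with non-zero count.

In Section~\ref{sect:second} we show that every $\sigma$ other than the identity and complex conjugation has this effect on some variety (Theorem~\ref{thm:second}).
These varieties are not simply connected and their dimension depends on $\sigma$.

We use three known ideas.
Multiplying a blown-up surface by $\PP^1$ hides its exceptional classes from the smooth structure but not from the symplectic one: this is due to Ruan \cite{Ruan}.
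The use of transcendental lattices of K3 surfaces to compare conjugates is due to Shimada \cite{Shimada1}.
Finally, we locate subgroups of the cohomology through vanishing products, as was done for K\"ahler manifolds in \cite{Voisin} and for lattices attached to toric arrangements in \cite{Pagaria}.

Our method does not reach complex dimension two, where we leave the problem open.
\begin{question}
Are two diffeomorphic conjugate surfaces always symplectic deformation equivalent, up to the sign of the form?
\end{question}

\section{Definitions}
A \textit{variety} is a smooth connected complex projective variety.
We write $H^2(V)$ for $H^2(V;\Z)$ modulo torsion, and $R(V)$ for the subalgebra of $H^*(V;\Q)$ generated by $H^2(V)$.
Pull-backs of cohomology classes along the obvious projections are denoted by the same letter.

The K\"ahler forms of a variety make up a convex set, so the next definition does not depend on their choice.

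\begin{definition}
Two varieties $V$ and $V'$, with K\"ahler forms $\omega$ and $\omega'$, are \textit{symplectically equivalent} if there is a diffeomorphism $f\colon V\to V'$ such that $f^*\omega'$ is joined to $\omega$ or to $-\omega$ by a path of symplectic forms.
\end{definition}

\begin{definition}
Two polarized varieties $(V,L)$ and $(V',L')$, with complex structures $J$ and $J'$, are \textit{formally equivalent} if there is a diffeomorphism $f\colon V\to V'$ such that $f^*J'$ is homotopic to $J$ through almost complex structures and $f^*c_1(L')=c_1(L)$.
\end{definition}

For $A\in H_2(V;\Z)$, let $\overline{\mathcal M}(A)$ be the space of stable maps of genus zero and class $A$ with one marked point.
Its expected dimension is $\dim V-2+\langle c_1(V),A\rangle$.
The evaluation map $\ev\colon\overline{\mathcal M}(A)\to V$ defines the Gromov--Witten invariant
\[\GW_A\colon H^*(V;\Q)\to\Q,\qquad \GW_A(\alpha)=\int_{[\overline{\mathcal M}(A)]^{\mathrm{vir}}}\ev^*\alpha .\]
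See \cite{Behrend} for the algebraic construction, and \cite{LT} or \cite{Siebert} for its agreement with the symplectic one.

\begin{definition}
A class $A\in H_2(V;\Z)$ is \textit{essential} if $\GW_A\neq0$.
We set
\[W(V)=\{w\in H^2(V)\mid \langle w,A\rangle=0\textnormal{ for all essential }A\}.\]
\end{definition}

We need three standard facts.
\begin{enumerate}[(G1)]
\item A symplectic equivalence $f\colon V\to V'$ satisfies $f^*W(V')=W(V)$.
Indeed the invariants are constant along paths of symplectic forms, and changing the sign of $\omega$ changes the sign of the essential classes.
\item An essential class is the class of an algebraic one-cycle.
\item Let $Z\subset V$ be a smooth subvariety whose codimension is the expected dimension of $\overline{\mathcal M}(A)$.
Suppose that $\ev^{-1}(Z)$ is finite, non-empty, and consists of embeddings $\PP^1\to V$ whose normal bundle has vanishing $H^1$.
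Then $A$ is essential.
Indeed near these points the moduli space is smooth of the expected dimension, so $\GW_A([Z])$ is a sum of positive intersection multiplicities.
\end{enumerate}

We now recall four theorems.
The first is the classification of $6$-manifolds of \cite{Wall}, \cite{Jupp} and \cite{Zhubr}; its last assertion is \cite[Theorem~9]{Wall}.

\begin{thm}\label{thm:wall}
Let $M$ and $M'$ be closed oriented simply connected smooth $6$-manifolds with torsion-free homology and $b_3(M)=b_3(M')$.
Every isomorphism $H^2(M';\Z)\to H^2(M;\Z)$ that preserves the triple product, the class $w_2$ and the linear form given by $p_1$ is induced by an orientation preserving diffeomorphism.
Two almost complex structures on $M$ that induce its orientation and have the same first Chern class are homotopic.
\end{thm}

For an even lattice $\Lambda$, let $A_\Lambda=\Lambda^*/\Lambda$ be the discriminant group, with its quadratic form with values in $\Q/2\Z$.
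The following is a special case of \cite[Corollary~1.9.4 and Theorem~1.14.2]{Nikulin}.

\begin{thm}\label{thm:nikulin}
Let $\Lambda$ and $\Lambda'$ be even indefinite lattices of rank at least three with the same signature, and suppose that $A_\Lambda$ is cyclic.
Then every isomorphism of quadratic forms $A_\Lambda\to A_{\Lambda'}$ is induced by an isometry $\Lambda\to\Lambda'$.
\end{thm}

The \textit{transcendental lattice} $T(Y)$ of a projective K3 surface $Y$ is the orthogonal complement of $\NS(Y)$ in $H^2(Y)$.
If $Y$ has Picard number $20$, then $T(Y)$ is even, positive definite and of rank two.

Fix a prime $p\equiv 3\pmod 4$, and let $\mathcal T_p$ be the set of isometry classes of even positive definite lattices of rank two and determinant $p$.
This set is a single genus.
It has $(h+1)/2$ elements, where $h$ is the class number of $\Q(\sqrt{-p})$, so its size tends to infinity with $p$ by \cite{Heilbronn}.
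For instance, $\mathcal T_{23}$ consists of
\[\begin{pmatrix}2&1\\1&12\end{pmatrix}\quad\textnormal{and}\quad\begin{pmatrix}4&1\\1&6\end{pmatrix}.\]
The next theorem combines \cite{SI} with \cite{Shimada2} or \cite[Theorem~5.2]{Schutt}.

\begin{thm}\label{thm:K3}
There is a K3 surface $Y$ of Picard number $20$, defined over $\Qbar$, such that the set of isometry classes of the lattices $T(Y^\sigma)$, for $\sigma\in\Gal(\Qbar/\Q)$, is equal to $\mathcal T_p$.
\end{thm}

A \textit{Beauville surface} is a rigid quotient of a product of two curves of genus at least two by a free action of a finite group.
It is defined over $\Qbar$, it is aspherical, its canonical bundle is ample and its first Betti number is zero.
Its conjugates are again Beauville surfaces.
The last theorem is from \cite{GJ}.

\begin{thm}\label{thm:GJ}
For every $\sigma\in\Gal(\Qbar/\Q)$ other than the identity and complex conjugation, there is a Beauville surface $B$ with $\pi_1(B^\sigma)\not\simeq\pi_1(B)$.
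\end{thm}

\section{First example}\label{sect:first}
Let $Y$ be the surface of Theorem~\ref{thm:K3}.
All the following choices are made over $\Qbar$.

Every divisor class is a difference of very ample ones, so we can choose smooth connected curves $C_1,\dots,C_r\subset Y$ whose classes generate $\NS(Y)$.
Let $S$ be the blow-up of $Y$ at two distinct points outside these curves.
Call $e_1,e_2$ the exceptional curves, so that $k=e_1+e_2$ is the canonical class of $S$.
Let $X$ be the blow-up of $S\times\PP^1$ along the disjoint curves $C_i\times\{i\}$, with exceptional divisors $E_1,\dots,E_r$.
For $n\geq3$ we set
\[X_n=X\times(\PP^1)^{n-3}.\]
This variety is simply connected.
Its conjugate $X_n^\sigma$ is obtained from $Y^\sigma$ by the same construction.

Let $t\in H^2(X)$ be the class of a fibre of $X\to\PP^1$ and let $H$ be an ample class on $Y$.
For $m$ large, and then $m'$ large, the class
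\begin{equation}\label{eq:pol}
m'(mH-k+t)-\sum_i E_i
\end{equation}
is ample on $X$.
We polarize $X$ by this class, the other factors of $X_n$ by $\mathcal O(1)$, and the conjugates by the conjugate classes.

\begin{thm}\label{thm:first}
Let $n\geq3$.
All the conjugates of $X_n$ are formally equivalent.
If $X_n^\sigma$ and $X_n^\tau$ are symplectically equivalent, then $T(Y^\sigma)\simeq T(Y^\tau)$.
In particular the conjugates of $X_n$ fall into at least $|\mathcal T_p|$ classes of symplectic equivalence, and this number is unbounded as $p$ varies.
\end{thm}

The proof uses four lemmas.
The first two produce the diffeomorphisms.

\begin{lemma}\label{lemma:isometry}
For every $\sigma$ there is an isometry $\varphi\colon H^2(S)\to H^2(S^\sigma)$ such that $\varphi(k)=k^\sigma$ and $\varphi(D)=D^\sigma$ for all $D\in\NS(Y)$.
\end{lemma}

\begin{proof}
Put $N=\NS(Y)$, $T=T(Y)$, $d=e_1-e_2$ and $\Lambda=T\oplus\Z d$.
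A prime denotes the corresponding object for $S^\sigma$.
Conjugation of divisors is an isometry $s\colon N\to N'$.

The lattice $H^2(Y)$ is even and unimodular.
Hence there is an isomorphism $\gamma\colon A_N\to A_T$, which changes the sign of the quadratic form, such that
\[H^2(Y)=\{x+y\in N^*\oplus T^*\mid \gamma(\bar x)=\bar y\}.\]
Define $\gamma'$ in the same way.
Then $\delta=\gamma'\circ\bar s\circ\gamma^{-1}\colon A_T\to A_{T'}$ preserves the quadratic forms.

The lattices $\Lambda$ and $\Lambda'$ are even of signature $(2,1)$, and $A_\Lambda\simeq\Z/p\Z\oplus\Z/2\Z$ is cyclic.
By Theorem~\ref{thm:nikulin}, some isometry $\psi\colon\Lambda\to\Lambda'$ induces $\delta$ on $A_T$ and sends the class of $d/2$ to the class of $d'/2$.
Let
\[\varphi\colon N\oplus\Z k\oplus\Lambda\longrightarrow N'\oplus\Z k'\oplus\Lambda'\]
be the sum of $s$, of $k\mapsto k'$ and of $\psi$, and extend it over $\Q$.

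The lattice $H^2(S)$ is generated by $N\oplus\Z k\oplus\Lambda$, by the vectors $x+y$ above, and by $e_1=(k+d)/2$.
We have $\psi(y)\in y'+\Lambda'$ for some $y'\in T'^*$ of class $\delta(\bar y)=\gamma'(\bar s(\bar x))$.
Thus $\varphi(x+y)\in H^2(Y^\sigma)+\Lambda'$.
Similarly $\varphi(e_1)\in e_1'+\Lambda'$.
Therefore $\varphi$ maps $H^2(S)$ into $H^2(S^\sigma)$, and it is onto because both lattices are unimodular.
\end{proof}

\begin{lemma}\label{lemma:formal}
For every $\sigma$, the polarized threefolds $X$ and $X^\sigma$ are formally equivalent.
\end{lemma}

\begin{proof}
The homology of $X$ is torsion-free and $b_3(X)=2\sum_i g(C_i)=b_3(X^\sigma)$.
Moreover
\[H^2(X)=H^2(S)\oplus\Z t\oplus\bigoplus_i\Z E_i .\]
Let $(\cdot,\cdot)$ be the intersection form of $S$ and let $a,b\in H^2(S)$.
The only triple products of elements of these summands that can be non-zero are
\begin{equation}\label{eq:products}
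a\,b\,t=(a,b),\qquad a\,E_i^2=-(a,C_i),\qquad E_i^3=-(C_i,C_i).
\end{equation}
The formulas for the Chern classes of a blow-up along curves \cite[Chapter~4, \S6]{GH} give $c_1(X)=-k+2t-\sum_iE_i$ and
\[c_2(X)\,a=-2(k,a)+\sum_i(a,C_i),\qquad c_2(X)\,t=26,\qquad c_2(X)\,E_i=0 .\]
The same formulas hold for $X^\sigma$.

Extend the isometry $\varphi$ of Lemma~\ref{lemma:isometry} by $t\mapsto t$ and $E_i\mapsto E_i^\sigma$.
The resulting isomorphism $H^2(X)\to H^2(X^\sigma)$ preserves the triple product, $c_1$, the linear form $c_2$, and the class \eqref{eq:pol}.
Hence it preserves $w_2=c_1\bmod 2$ and $p_1=c_1^2-2c_2$.
By Theorem~\ref{thm:wall} it is induced by an orientation preserving diffeomorphism.
This diffeomorphism matches the first Chern classes, and therefore the homotopy classes of the two almost complex structures.
\end{proof}

The other two lemmas recover $T(Y)$ from the symplectic structure.
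We state them in a form that also serves for Section~\ref{sect:second}.

\begin{lemma}\label{lemma:GW}
Let $V$ and $Q$ be varieties, and let $Q^\circ\subseteq Q$ be Zariski open and non-empty.
\begin{enumerate}[\upshape(a)]
\item If a morphism $V\to Q$ restricts over $Q^\circ$ to a trivial $\PP^1$-bundle, then the class of a general fibre is essential.
\item Let $V\to X\times Q$ be a morphism that is an isomorphism over $X\times Q^\circ$, and let $z\in Q^\circ$.
Then $T(Y)\subseteq W(V)$, and the restriction of $W(V)$ to $X\times\{z\}$ is contained in $H^2(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a morphism from $V$ to a variety sends a class $A$ to zero.
Then the pull-back of an ample class has degree zero on every stable map of class $A$, so the image of such a map lies in one fibre.
We use this remark in both parts.

(a) Let $A$ be the class of a general fibre.
The expected dimension of $\overline{\mathcal M}(A)$ is $\dim V$.
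Take for $Z$ a point over $Q^\circ$.
By the remark, $\ev^{-1}(Z)$ consists only of the fibre through $Z$, whose normal bundle is trivial.
So $A$ is essential by (G3).

(b) By (G2), the image in $Y$ of an essential class is algebraic.
This gives $T(Y)\subseteq W(V)$.

The positive-dimensional fibres of $X\to Y\times\PP^1$ are the rulings of the pairwise disjoint divisors
\[e_1\times\PP^1,\quad e_2\times\PP^1,\quad E_1,\ \dots,\ E_r .\]
Let $D$ be one of these divisors, and let $A$ be the class of a ruling of $D\times\{z\}$.
The normal bundle in $V$ of such a ruling is an extension of $\mathcal O(-1)$ by a trivial bundle.
So it has no $H^1$, and the expected dimension of $\overline{\mathcal M}(A)$ is $\dim V-1$.

Take for $Z$ a general complete intersection curve in $X\times\{z\}$.
Apply the remark to $V\to Y\times\PP^1\times Q$: a stable map of class $A$ that meets $Z$ has a ruling as its image.
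The class $A$ has degree $-1$ on $D$ and degree $0$ on the other divisors in the list.
Hence the map is an isomorphism onto a ruling of $D\times\{z\}$.
Thus $\ev^{-1}(Z)$ is identified with the finite non-empty set $Z\cap(D\times\{z\})$, and $A$ is essential by (G3).

By (a) applied to $V\to S\times Q$, the class of a general fibre of $X\times\{z\}\to S$ is essential as well.
Up to sign, pairing with these $r+3$ curves gives the coefficients of $e_1,e_2,E_1,\dots,E_r,t$ in the decomposition
\[H^2(X)=H^2(Y)\oplus\Z e_1\oplus\Z e_2\oplus\bigoplus_i\Z E_i\oplus\Z t .\]
All these coefficients vanish on the restriction of $W(V)$.
\end{proof}

\begin{lemma}\label{lemma:recover}
Let $Y'$ and $Y''$ be conjugates of $Y$, and let $X_n'$ and $X_n''$ be the corresponding conjugates of $X_n$.
Consider subgroups
\[T(Y')\subseteq W'\subseteq H^2(Y'),\qquad T(Y'')\subseteq W''\subseteq H^2(Y'').\]
If an isomorphism of graded algebras $g\colon R(X_n')\to R(X_n'')$ maps $W'$ onto $W''$, then $T(Y')\simeq T(Y'')$.
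\end{lemma}

\begin{proof}
We describe $T(Y)$ in terms of the algebra $R(X_n)$ and of a subgroup $W$ with $T(Y)\subseteq W\subseteq H^2(Y)$.
The same description holds for every conjugate.

Let $\eta\in H^4(X_n;\Q)$ be the class of a general fibre $(\PP^1)^{n-2}$ of $X_n\to S$.
Then
\begin{equation}\label{eq:eta}
ab=(a,b)\,\eta\qquad\textnormal{for all }a,b\in H^2(S).
\end{equation}
The form is not identically zero on $W$, so the space
\[U=\{x\in H^2(X_n;\Q)\mid w_1w_2x=0\textnormal{ for all }w_1,w_2\in W\}\]
is the annihilator of $\eta$ in degree two.
It contains $H^2(S)$ and the classes $E_i$.
The remaining generators of $H^2(X_n)$ come from the $n-2$ projective lines, and their products with $\eta$ are linearly independent.
Hence $U$ is spanned by $H^2(S)$ and the $E_i$.

By \eqref{eq:products}, a class $w\in H^2(Y)$ satisfies $wxy=0$ for all $x,y\in U$ exactly when $(w,C_i)=0$ for all $i$.
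The $C_i$ generate $\NS(Y)$, so
\[T(Y)=\{w\in W\mid wxy=0\textnormal{ for all }x,y\in U\}.\]

It follows that $g$ maps $T(Y')$ onto $T(Y'')$.
By \eqref{eq:eta}, it multiplies the intersection form by a rational constant.
Both lattices are positive definite of determinant $p$, so this constant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The first assertion follows from Lemma~\ref{lemma:formal} by taking the product with the identity of $(\PP^1)^{n-3}$.

Apply Lemma~\ref{lemma:GW}(b) with $Q=(\PP^1)^{n-3}$, and Lemma~\ref{lemma:GW}(a) to the projections of $X_n$ that forget one factor of $Q$.
We obtain
\[T(Y)\subseteq W(X_n)\subseteq H^2(Y),\]
and the same holds for all the conjugates.
By (G1), a symplectic equivalence between $X_n^\sigma$ and $X_n^\tau$ induces an isomorphism of algebras that matches $W(X_n^\sigma)$ with $W(X_n^\tau)$.
Lemma~\ref{lemma:recover} gives $T(Y^\sigma)\simeq T(Y^\tau)$.
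The last assertion follows from Theorem~\ref{thm:K3}.
\end{proof}

\section{Second example}\label{sect:second}
The first example only detects the elements $\sigma$ that change the lattice $T(Y)$.
For the other elements we attach a conjugate of $X$ to each conjugate of a Beauville surface and take the product.
The smooth manifold does not depend on which threefold is attached to which surface, but the symplectic manifold does.

\begin{thm}\label{thm:second}
Let $\sigma\in\Gal(\Qbar/\Q)$ be neither the identity nor complex conjugation.
There is a polarized variety $V$ over $\Qbar$ such that all the conjugates of $V$ are formally equivalent, while $V$ and $V^\sigma$ are not symplectically equivalent.
\end{thm}

In this section $p=23$.
For a conjugate $X'=X^\tau$ of the threefold $X$ we write $T(X')=T(Y^\tau)$.
Given a Beauville surface $B$, let $F(X',B)$ be the blow-up of $X'\times B$ at a point defined over $\Qbar$, and let $\varepsilon$ be the class of the exceptional divisor.
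We polarize it by $\ell(L+K_B)-\varepsilon$, where $L$ is the polarization of $X'$ and $\ell$ is large.
We use the same $\ell$ for all the finitely many varieties that occur.

\begin{lemma}\label{lemma:blowup}
If $X'$ and $X''$ are conjugates of $X$, then $F(X',B)$ and $F(X'',B)$ are formally equivalent, for any choice of the two points.
\end{lemma}

\begin{proof}
Lemma~\ref{lemma:formal} gives a formal equivalence $f\colon X'\times B\to X''\times B$.
It preserves the orientation.
After an isotopy, it sends the first point $x$ to the second one and it is holomorphic near $x$.

A homotopy between the two almost complex structures then traces a loop in the space of positively oriented complex structures on the tangent space at $x$.
This space is $\GL^+_{10}(\R)/\GL_5(\C)$, which is simply connected.
So the homotopy can be chosen to be constant on a small ball around $x$.
Both $f$ and the homotopy now lift to the blow-ups.
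The lift of $f$ matches the exceptional divisors, hence the polarization classes.
\end{proof}

\begin{lemma}\label{lemma:groups}
Let $B_1,\dots,B_s$ and $B'_1,\dots,B'_s$ be Beauville surfaces.
Every isomorphism $\prod_j\pi_1(B_j)\to\prod_j\pi_1(B'_j)$ maps each factor onto a factor.
\end{lemma}

\begin{proof}
Let $B$ be a Beauville surface and let $\HH$ be the upper half plane.
The group $\pi=\pi_1(B)$ is a torsion-free cocompact lattice in the automorphism group of $\HH\times\HH$.
Its subgroup $\pi^0=\pi\cap\PSL_2(\R)^2$ has index at most two and is Zariski dense in $\PSL_2(\R)^2$.
In particular $\pi$ has trivial centre.

We claim that $\pi$ is not a direct product $P_1\times P_2$ of non-trivial groups.
Otherwise $P_1\cap\pi^0$ and $P_2\cap\pi^0$ are infinite commuting normal subgroups of $\pi^0$.
Their Zariski closures are then the two factors of $\PSL_2(\R)^2$.
Each $P_i$ centralizes one of these factors, so it lies in the other one.
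Hence $B=\HH/P_1\times\HH/P_2$, which contradicts $b_1(B)=0$.

Now let $G=\prod_iG_i=\prod_jG'_j$ be two decompositions of a group with trivial centre into indecomposable factors.
The factor $G_i$ is the centralizer of $\prod_{l\neq i}G_l$.
Any centralizer in $\prod_jG'_j$ is the product of its intersections with the $G'_j$.
Since $G_i$ is indecomposable, it is contained in one $G'_j$.
By symmetry $G_i=G'_j$.
\end{proof}

\begin{lemma}\label{lemma:pairs}
Let $X^{(j)}$ and $X'^{(j)}$ be conjugates of $X$, and let $B_j$ and $B'_j$ be Beauville surfaces, for $j=1,\dots,s$.
Suppose that
\[V=\prod_jF(X^{(j)},B_j)\quad\textnormal{and}\quad V'=\prod_jF(X'^{(j)},B'_j)\]
are symplectically equivalent.
Then, after reordering the factors of $V'$,
\[\pi_1(B_j)\simeq\pi_1(B'_j)\quad\textnormal{and}\quad T(X^{(j)})\simeq T(X'^{(j)})\qquad\textnormal{for all }j.\]
\end{lemma}

\begin{proof}
Let $f\colon V\to V'$ be a symplectic equivalence.
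We have $\pi_1(V)=\prod_j\pi_1(B_j)$.
By Lemma~\ref{lemma:groups} we may assume that $f_*$ maps $\pi_1(B_j)$ onto $\pi_1(B'_j)$ for all $j$.
The surfaces are aspherical, so $f^*$ maps the subalgebra $H^*(B'_j;\Q)$ onto $H^*(B_j;\Q)$.

All the factors of $V$ have $b_1=0$, hence
\[H^2(V)=\bigoplus_j\bigl(H^2(X^{(j)})\oplus H^2(B_j)\oplus\Z\varepsilon_j\bigr).\]
For a subset of $H^2(V)$, let $\Ann$ denote the group of classes in $H^2(V)$ whose products with it vanish in $H^4(V;\Q)$.
The class $\varepsilon_j$ has non-zero square and annihilates $H^2(X^{(j)})\oplus H^2(B_j)$.
The K\"unneth formula and Poincar\'e duality on $B_j$ then give
\[\Ann\bigl(H^2(B_j)\bigr)=\Z\varepsilon_j,\qquad \Ann(\varepsilon_j)=H^2(X^{(j)})\oplus H^2(B_j).\]
The same holds for $V'$.
Therefore $f^*$ maps $\Ann(\varepsilon'_j)$ onto $\Ann(\varepsilon_j)$.

Let $I\subset H^*(V;\Q)$ be the ideal generated by the classes of positive degree on $B_1,\dots,B_s$, and define $I'$ likewise, so that $f^*I'=I$.
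Consider a general slice $X^{(j)}\subset V$, obtained by fixing all the other coordinates.
Restriction to this slice kills $I$ and is the identity on $H^*(X^{(j)};\Q)$.
Thus $R(X^{(j)})$ embeds in $H^*(V;\Q)/I$, as the subalgebra generated by the image of $\Ann(\varepsilon_j)$.
It follows that $f^*$ induces an isomorphism of graded algebras
\[g_j\colon R(X'^{(j)})\longrightarrow R(X^{(j)}).\]

Let $W_j\subseteq H^2(X^{(j)})$ be the image of $W(V)\cap\Ann(\varepsilon_j)$ modulo $I$, which is also its restriction to the slice.
Define $W'_j$ likewise.
By (G1), $g_j$ maps $W'_j$ onto $W_j$.
By Lemma~\ref{lemma:GW}(b), each of these two groups contains the transcendental lattice and is contained in the second cohomology of the corresponding K3 surface.
Lemma~\ref{lemma:recover}, with $n=3$, gives $T(X^{(j)})\simeq T(X'^{(j)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
If $T(X^\sigma)\not\simeq T(X)$, then $V=X$ works by Theorem~\ref{thm:first}.
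So assume that $T(X^\sigma)\simeq T(X)$.
Since $\mathcal T_{23}$ has two elements, there is a conjugate $X'$ of $X$ with $T(X')\not\simeq T(X)$.

By Theorem~\ref{thm:GJ}, there is a Beauville surface $B_1$ with $\pi_1(B_1^\sigma)\not\simeq\pi_1(B_1)$.
Let $B_1,\dots,B_s$ represent the finitely many isomorphism classes of its conjugates, and set
\[V=F(X',B_1)\times\prod_{j=2}^sF(X,B_j),\]
with the product polarization.
Conjugation permutes the isomorphism classes of the $B_j$.
Hence every conjugate of $V$ is a product with exactly one factor $F(X^{(j)},B_j)$ for each $j$, where $X^{(j)}$ is a conjugate of $X$.
By Lemma~\ref{lemma:blowup}, all the conjugates of $V$ are formally equivalent.

Suppose that $V$ is symplectically equivalent to
\[V^\sigma=F(X'^\sigma,B_1^\sigma)\times\prod_{j=2}^sF(X^\sigma,B_j^\sigma).\]
By Lemma~\ref{lemma:pairs}, some factor of $V^\sigma$ has both the group $\pi_1(B_1)$ and the lattice $T(X')$.
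The first factor has group $\pi_1(B_1^\sigma)\not\simeq\pi_1(B_1)$.
All the others have lattice $T(X^\sigma)\simeq T(X)\not\simeq T(X')$.
This is a contradiction.
\end{proof}

\end{document}
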